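# Sharp limits on entanglement harvesting with arbitrary temporal profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement two inertial detectors at distance $L$ can extract from the 3+1 dimensional massless scalar vacuum by shaping their switching function $\chi$. When the leading order signalling term vanishes, we solve the optimization exactly: over all real profiles and all gaps, the supremum of the leading order negativity is $0.022124\ldots\times\lambda^2\|\chi\|^2/L$, approached by a periodic profile with Bessel coefficients. Tolerating 5% of signalling raises this value by at most 5.5%. At strict spacelike separation we give a closed-form profile that outperforms the published numerical optimum. We then prove that, at any coupling strength, spacelike separated pointlike or spherically symmetric probes end with negativity below $3.5\times10^{-3}$. For general probes this ceiling is optimal within a factor of four.

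## I. Introduction

Two probes that couple to the vacuum of a quantum field can become entangled without communicating [2–4]. The effect, called entanglement harvesting, is very small in the standard setups. This has motivated optimizations of the gap, the field mass and the number of detectors [5,6], and the use of superoscillating couplings [3].

Morote-Balboa and Perche [1] recently optimized the whole switching function numerically, in spaces spanned by up to about 200 Hermite functions. Relative to a Gaussian pulse, they gained one order of magnitude at spacelike separation, two with a small amount of signalling, and five for causally connected detectors whose signalling term cancels. They also argued that the spacelike optimum diverges with the dimension of the space, and called for a non-perturbative treatment. A truncated search, however, gives only lower bounds on the optimum.

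Non-perturbative results so far concern other questions. There are no-go theorems for simple couplings [7], general bounds for regions separated by a corridor [8], and exact negativities in 1+1 dimensions [9,10]. In 3+1 dimensions, the most entangled modes of two balls have been approximated numerically, along with an idealized protocol that swaps them into probes [11]. These modes have a nontrivial angular structure, so they do not reveal what temporal control alone can do.

Here we optimize over all temporal profiles without truncation. We find the exact optimum in the regime where [1] obtained its largest gain, and fix it within 5.5% when 5% of signalling is allowed. At spacelike separation we improve on the value in [1], show that the optimum is finite, and prove a ceiling valid at all couplings. No numerical optimization is used. Our numerical constants come from elementary functions and a few terms of explicit series or continued fractions.

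Sections II and III fix the propagators and the optimization problem. Section IV gives the two inequalities on which our bounds rest. Section V applies them to the three signalling regimes, and Section VI goes beyond perturbation theory. We conclude in Section VII. The longer computations are in the appendices.

## II. Propagators along two inertial worldlines

Let $\phi_A(t)$ and $\phi_B(t)$ be a real massless scalar field on two worldlines at rest, a distance $L$ apart. Write $\phi_i(f)=\int f\phi_i\,dt$ and $\hat f(\omega)=\int f(t)e^{i\omega t}dt$. At spatial distance $d$, the vacuum two-point function is

$$
W=\frac1{4\pi^2}\,\frac{1}{d^2-(t-t'-i0)^2}=\frac1{4\pi^2}\int_0^\infty\! d\omega\,\frac{\sin\omega d}{d}\,e^{-i\omega(t-t')}.
$$

The local noise is therefore

$$
P(f)=\langle\phi_i(f)^\dagger\phi_i(f)\rangle=\frac1{4\pi^2}\int_0^\infty\omega|\hat f(\omega)|^2d\omega .\tag{1}
$$

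The Feynman propagator, smeared with $f$ on both worldlines, equals $M(f)-iD(f)$, where

$$
\begin{pmatrix}M(f)\\ D(f)\end{pmatrix}=\frac1{4\pi^2L}\int_0^\infty\begin{pmatrix}\sin\omega L\\ \cos\omega L\end{pmatrix}\hat f(\omega)\hat f(-\omega)\,d\omega .\tag{2}
$$

Here $M$ comes from the anticommutator. The commutator part $D=(4\pi L)^{-1}\int f(t)f(t+L)\,dt$ describes signalling [12]. For spacelike separated supports, $D=0$ and $M(f)=M(f,f)$, with

$$
M(f,g)=\langle\phi_A(f)\phi_B(g)\rangle=\frac1{4\pi^2}\iint\frac{f(t)g(t')}{L^2-(t-t')^2}\,dt\,dt'.\tag{3}
$$

We will also use the thermal form of the noise in a causal diamond [13,14]. For $f$ supported in $[-1,1]$, set

$$
u=\ln\frac{1+t}{1-t},\qquad f=\int\frac{dr}{\sqrt{2\pi}}\,\tilde f(r)e^{iru}.
$$

Since $dt\,dt'/(t-t'-i0)^2=du\,du'/\{4\sinh^2[(u-u'-i0)/2]\}$, the noise has the Planck spectrum

$$
P(f)=\frac1{2\pi}\int_{\mathbb R}\frac{r\,|\tilde f(r)|^2}{e^{2\pi r}-1}\,dr .\tag{4}
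$$

For $P(\bar f)$, one replaces $r$ by $-r$ in the weight.

## III. Entanglement harvesting

Consider two pointlike two-level Unruh-DeWitt detectors on these worldlines. They start in their ground states and share the gap $\Omega\ge0$, the coupling $\lambda$ and a real switching function $\chi\in L^2(\mathbb R)$. Put $f=\chi e^{i\Omega t}$ and assume $P(f)<\infty$. Their negativity $\mathcal N=(\|\rho^{T_B}\|_1-1)/2$ is, to leading order [1,4],

$$
\mathcal N^{(2)}=\lambda^2\max\{0,\ |M-iD|-P\}.
$$

Following [1], we compare profiles at fixed $L^2$ norm and measure communication by the signalling-to-entanglement ratio $\Theta$. For $\mathcal N^{(2)}>0$, define

$$
\eta=\frac{L\,\mathcal N^{(2)}}{\lambda^2\|\chi\|^2},\qquad \Theta=\frac{\lambda^2|D|}{\mathcal N^{(2)}} .
$$

The problem is to maximize $\eta$ over $\chi$ and $\Omega$.

Reference [1] takes $L=5T_0$ and $\|\chi\|^2=\sqrt\pi\,T_0$, so that $\mathcal N^{(2)}\approx0.3545\,\eta\lambda^2$. It reports negativities of order $10^{-5}\lambda^2$ at spacelike separation and $10^{-4}\lambda^2$ at $\Theta=4\%$. For causally connected detectors with $\Theta=0$, it multiplies $\|\chi\|^2$ by 100 and reports a value of order $10^{-1}\lambda^2$.

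## IV. Bounding entanglement for arbitrary time profiles

The first inequality involves the positive solution $\kappa$ of

$$
\kappa=\cfrac1{2\kappa+\pi-\cfrac1{2\kappa+3\pi-\cfrac1{2\kappa+5\pi-\cdots}}}
=\frac{J_{\kappa/\pi+1/2}(1/\pi)}{J_{\kappa/\pi-1/2}(1/\pi)} .\tag{5}
$$

The second equality is the standard continued fraction for a ratio of Bessel functions. The fraction decreases with $\kappa$, so the solution is unique, and substitution gives $0.27802<\kappa<0.27803$.

**Proposition 1.** *For each $\Omega\ge0$ there is $\mu\in\{0,-\kappa\}$ such that every real $\chi$ satisfies*

$$
|M+\mu D|-P\le\frac{\kappa}{4\pi L}\|\chi\|^2 .\tag{6}
$$

*Proof.* Set $L=1$ and $k(x)=\sin x+\mu\cos x$. In Appendix A we choose $\mu$ and construct a bounded function $g\ge0$ on $[0,\infty)$ such that

$$
k(x)^2\le4g(x)\,[\kappa+x-g(x+2\Omega)]\quad(x\ge0),\tag{7}
$$

$$
g(x)+g(2\Omega-x)\le\kappa\quad(0\le x\le2\Omega),\tag{8}
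$$

with the bracket in (7) positive. These conditions are a continuous version of the chain sequence test for Jacobi matrices [15].

The function $c=|\hat\chi|$ is even, and $|\hat f(\pm x)|=c(x\pm\Omega)$. By (7) and the arithmetic-geometric mean inequality,

$$
|k(x)|\,c(x+\Omega)c(x-\Omega)-x\,c(x+\Omega)^2\le g(x)c(x-\Omega)^2+[\kappa-g(x+2\Omega)]\,c(x+\Omega)^2 .
$$

Integrate over $x>0$. The terms containing $g$ telescope, leaving

$$
4\pi^2\big(|M+\mu D|-P\big)\le\int_0^\Omega[g(\Omega+v)+g(\Omega-v)]\,c(v)^2dv+\kappa\int_\Omega^\infty c(v)^2dv .
$$

By (8), the right side is at most $\kappa\int_0^\infty c^2=\pi\kappa\|\chi\|^2$. ∎

The second inequality uses spacelike separation. After a time translation, any two spacelike separated open segments of the worldlines lie in

$$
I_A=(-a,a),\qquad I_B=(-b,b),\qquad a+b=L .
$$

For $s\ge0$, define

$$
Q_s(f)=(1-\epsilon_s)P(f)+\epsilon_sP(\bar f),\qquad \epsilon_s=\frac1{1+e^{2\pi s}},
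$$

$$
R(s)=-\int_0^\infty\frac{\sinh y}{\cosh^2y}\cos(2sy)\,dy,\qquad \tau(s)=\frac12+\frac{\cosh\pi s}{\pi}R(s).\tag{9}
$$

**Proposition 2.** *Complete $C_c^\infty(I_A)$ in the norm $Q_s(f)^{1/2}$ and $C_c^\infty(I_B)$ in the norm $Q_s(\bar h)^{1/2}$. Then $M(f,\bar h)=\langle h,B_sf\rangle$ for an operator $B_s$ whose trace norm is at most $\tau(s)$.*

The proof is in Appendix B. The bound is finite even though the causal diamonds of $I_A$ and $I_B$ touch.

## V. Optimal entanglement harvesting

### A. Spacelike separation

Suppose that $\chi$ is supported in $[-L/2,L/2]$. Then $D=0$, and Proposition 1 gives $\eta\le\kappa/4\pi$. The divergence anticipated in Sec. V A of [1] therefore does not occur. In fact, Cauchy-Schwarz in (2) already gives $\eta\le1/4\pi$ for every profile, so superoscillations cannot produce unbounded growth at fixed norm.

For a lower bound we use a chirp that has constant frequency in the variable $u$, like the diamond detector of [14].

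**Theorem 1.** *In units where $L=2$, let*

$$
\chi(t)=2\sqrt{1-t^2}\,\cos\Big(\Omega t-\sigma\ln\frac{1+t}{1-t}\Big)\quad(|t|<1),
$$

*and $\chi=0$ elsewhere, with $\sigma>0$. As $\Omega\to\infty$, we have $\|\chi\|^2\to8/3$ and*

$$
M-P\ \to\ n(\sigma)=\frac{\sigma}{\pi}(1-\tanh\pi\sigma)+\frac{(1+4\sigma^2)R(\sigma)-1}{6\pi\cosh\pi\sigma}.\tag{10}
$$

*For $\sigma=6/5$ and all sufficiently large gaps, $\eta>5.4\times10^{-4}$.*

*Proof.* Let $f_\sigma=\sqrt{1-t^2}\,e^{i\sigma u}$, so that $\chi e^{i\Omega t}=f_\sigma+\bar f_\sigma e^{2i\Omega t}$. The noise of the second term is bounded by the part $\omega>2\Omega$ of the convergent integral $P(\bar f_\sigma)$, and so tends to zero. Since $\sqrt P$ is a seminorm, $P\to P(f_\sigma)$.

The kernel in (3) is integrable on $[-1,1]^2$. The Riemann-Lebesgue lemma then gives $M\to M(f_\sigma)$ and $\|\chi\|^2\to2\|f_\sigma\|^2=8/3$. Appendix B shows that $M(f_\sigma)-P(f_\sigma)=n(\sigma)$, and Appendix C shows that $n(6/5)>7.25\times10^{-4}$. Finally, $\eta\to\frac34n(6/5)$. ∎

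In the normalization of [1], this is $\mathcal N^{(2)}>1.9\times10^{-4}\lambda^2$ with no signalling at all. Values of that order were reached there only at $\Theta=4\%$. All quantities involved are continuous in the Sobolev norm $H^{1/2}(\mathbb R)$. A slight contraction and smoothing therefore gives the same bound for a smooth profile supported in the open interval.

### B. Small signalling

**Theorem 2.** *For every real profile and every gap,*

$$
\mathcal N^{(2)}\le\frac{\kappa}{4\pi}\frac{\lambda^2\|\chi\|^2}{L}+\sqrt{1+\kappa^2}\;\lambda^2|D| .\tag{11}
$$

*Consequently $\eta\le\kappa/[4\pi(1-\sqrt{1+\kappa^2}\,\Theta)]$ whenever the denominator is positive.*

*Proof.* Combine (6) with $|M-iD|\le|M+\mu D|+|\mu+i|\,|D|$. ∎

For $\Theta\le5\%$, this gives $\eta<0.02334$. The next subsection reaches $\eta>0.02212$ with $\Theta=0$. When the duration is unrestricted, a small allowance of signalling thus brings only a small gain.

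### C. Causally connected detectors with a vanishing signalling term

Define

$$
a_n=\frac{J_{n-1/2+\kappa/\pi}(1/\pi)}{J_{-1/2+\kappa/\pi}(1/\pi)},\qquad
p(t)=1+2\sum_{n\ge1}(-1)^{n(n-1)/2}a_n\cos\frac{n\pi t}L .
$$

The series converges very fast:

$$
p(t)\approx1+0.556\cos\frac{\pi t}L-0.056\cos\frac{2\pi t}L-0.003\cos\frac{3\pi t}L .
$$

**Theorem 3.** *Over all real profiles and all gaps with $\Theta=0$,*

$$
\sup\eta=\frac{\kappa}{4\pi}=0.022124\ldots\tag{12}
$$

*More precisely, let $w\neq0$ be a real Schwartz function with $\hat w$ supported in $|\omega|<\pi/2L$. For $\chi=wp$ and $\Omega=\pi/2L$, we have $D=0$ exactly, and*

$$
\frac{L(M-P)}{\|\chi\|^2}=\frac{\kappa-\gamma(1-r_w)}{4\pi},\qquad r_w=\frac{\int w(t)w(t+L)\,dt}{\|w\|^2},\tag{13}
$$

*where $\gamma=2\sum_{n\ge1}a_na_{n-1}\big/\big(1+2\sum_{n\ge1}a_n^2\big)\approx0.49$.*

*Proof.* The upper bound is Theorem 2. For (13), set $L=1$, $x_n=(n-\frac12)\pi$ and $b_n=(-1)^{n(n-1)/2}a_n$. The translates of $\hat w$ that make up $\hat\chi$ have disjoint supports. At $\omega=x_n+v$, with $n\ge1$ and $|v|<\pi/2$,

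$$
\hat f(\omega)=b_n\hat w(v),\qquad \hat f(-\omega)=b_{n-1}\overline{\hat w(v)},
$$

$$
\sin\omega=(-1)^{n-1}\cos v,\qquad\cos\omega=(-1)^n\sin v .
$$

Since $|\hat w|^2$ is even, (1) and (2) give $D=0$ and

$$
M=\frac{r_w\|w\|^2}{2\pi}\sum_{n\ge1}a_na_{n-1},\qquad P=\frac{\|w\|^2}{2\pi}\sum_{n\ge1}x_na_n^2,\qquad \|\chi\|^2=\|w\|^2\Big(1+2\sum_{n\ge1}a_n^2\Big).
$$

The Bessel recurrence reads $a_{n-1}+a_{n+1}=2(\kappa+x_n)a_n$, with $a_0=1$ and, by (5), $a_1=\kappa$. Multiplying it by $a_n$ and summing gives

$$
\sum_{n\ge1}(a_na_{n-1}-x_na_n^2)=\frac\kappa2\Big(1+2\sum_{n\ge1}a_n^2\Big).
$$

This proves (13). Replacing $w(t)$ by $w(t/T)$ sends $r_w\to1$ as $T\to\infty$, which proves (12). ∎

In the normalization that [1] uses for this regime, the supremum is $\mathcal N^{(2)}\approx0.784\lambda^2$. No larger basis, longer interaction or different gap can exceed it, and an envelope of duration $T$ misses it by a relative amount $O(L^2/T^2)$.

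The modulation $p$ is positive, and $w$ can be chosen nonnegative. The optimum therefore does not require a coupling that changes sign. Its first harmonic lies at $2\Omega$, the pair-creation resonance. Modulated couplings have been used before to entangle qubits through a common reservoir [16]. What is new here is the optimal waveform and the proof that no other profile does better.

As in [1], the condition $\Theta=0$ constrains one leading order amplitude. These detectors are still in causal contact.

## VI. Beyond second order perturbation theory

We return to spacelike separation. Appendix C gives $\tau(0.94)<1$, so Proposition 2 implies $|M(f)|\le Q_{0.94}(f)$. Hence

$$
\mathcal N^{(2)}\le2.8\times10^{-3}\,\lambda^2P(\bar f).
$$

The factor $\lambda^2P(\bar f)$ is the leading order decay probability of an excited detector. This suggests that a stronger coupling cannot raise the negativity much above $10^{-3}$. We now prove this.

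Let $\mathcal A_i$ be the von Neumann algebra generated by $e^{i\phi_i(f)}$ for real $f\in C_c^\infty(I_i)$. In a *worldline protocol*, two probes with arbitrary separable Hilbert spaces $\mathcal H_i$ start in a product state, with the field in its vacuum. The evolution is $U_AU_B$, where $U_i$ is any unitary in $B(\mathcal H_i)\,\bar\otimes\,\mathcal A_i$.

This class includes spherically symmetric detectors. Let $F$ be a smooth radial smearing of radius $r_0$, and let $F_1(x)=\int F(x,y,z)\,dy\,dz$. The Fourier transform of $F$ at $\mathbf k$ equals $\hat F_1(\pm|\mathbf k|)$, so the mode expansion gives

$$
\int d^3x\,F(\mathbf x)\phi(t,\mathbf x)=\int dt'\,F_1(t'-t)\,\phi(t',\mathbf 0).
$$

The detector thus couples to its central worldline, during a time interval enlarged by $r_0$ at each end. If the two interaction regions are spacelike separated, so are the enlarged segments. Unitaries obtained as strong limits of time-ordered products of such interactions belong to the stated algebras. This covers any switching, gap and coupling strength, as well as couplings to $\partial_t\phi$.

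**Theorem 4.** *Every worldline protocol ends with*

$$
\ln\|\rho^{T_B}\|_1<6.9\times10^{-3},\qquad\text{and hence}\qquad\mathcal N<3.5\times10^{-3}.
$$

*The same holds for trace-norm limits of the final states, including pointlike limits. There is a worldline protocol with $\mathcal N>9.4\times10^{-4}$.*

*Proof.* **Reduction to finitely many modes.** The commutator on $I_i$ is proportional to the nondegenerate form $\int fg'\,dt$. Every finite set of real test functions therefore lies in a finite-dimensional symplectic subspace $V_i$. The associated type I factors $\mathcal A(V_i)$ form a directed family that generates $\mathcal A_i$.

Write $U_i=e^{iH_i}$ with $H_i$ self-adjoint and $\|H_i\|\le\pi$. By the Kaplansky density theorem [17], $H_i$ is a strong limit of self-adjoint elements of the algebras $B(\mathcal H_i)\bar\otimes\mathcal A(V_i)$ with the same norm bound. Their exponentials converge strongly, so the final probe states converge in trace norm.

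The function $\|\rho^{T_B}\|_1$ is lower semicontinuous, being the supremum of $|\mathrm{Tr}\,\rho X^{T_B}|$ over finite matrices $X$ in a product basis with $\|X\|\le1$. It also does not increase under local channels [18]. It is thus enough to bound it uniformly for the Gaussian vacuum state $\rho_V$ of the modes in $V_A\oplus V_B$.

**Counting symplectic eigenvalues.** For a Gaussian state,

$$
\|\rho_V^{T_B}\|_1=\prod_{\nu_j<1}\nu_j^{-1},
$$

where $\nu_j$ are the symplectic eigenvalues after partial transposition, normalized to 1 for a pure product state [18]. As in [10], write those below 1 as $\nu_j=\tanh\pi s_j$, with $s_1\le s_2\le\cdots$.

Take $f$ and $h$ in the complexifications of $V_A$ and $V_B$. The symmetrized variance of $\phi_A(f)+\phi_B(h)$ is

$$
\Gamma=\tfrac12[P(f)+P(\bar f)+P(h)+P(\bar h)]+2\,\mathrm{Re}\,M(f,\bar h).
$$

Partial transposition reverses the commutator on $B$, so the relevant commutator form is

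$$
\Sigma=\tfrac12[P(\bar f)-P(f)]-\tfrac12[P(\bar h)-P(h)].
$$

In Williamson coordinates, $\Gamma=\sum\nu_j(|z_j|^2+|z_j'|^2)$ and $\Sigma=\sum(|z_j|^2-|z_j'|^2)$. For $s\ge s_j$, the form

$$
\Gamma-\tanh(\pi s)\,\Sigma=Q_s(f)+Q_s(\bar h)+2\,\mathrm{Re}\,\langle h,B_sf\rangle\tag{14}
$$

is therefore nonpositive on a $j$-dimensional subspace. The operator representing the last term has eigenvalues equal to plus and minus the singular values of $B_s$. By the min-max principle, at least $j$ singular values are 1 or larger. This is the Birman-Schwinger argument [19], and with Proposition 2 it gives

$$
j\le\tau(s)\qquad\text{for all }s\ge s_j .\tag{15}
$$

**Summation.** The table in Appendix C and (15) imply

$$
s_1>0.94,\qquad s_2>1.29,\qquad s_3>1.5,\qquad s_5>1.75 .
$$

Equation (B3) gives $R(s)\le3/(1+4s^2)$. For $j\ge5$, (15) then yields $\cosh\pi s_j\ge13.87(j-\frac12)$, and so $\sinh^2\pi s_j\ge192\,j(j-1)$. We use this for $j\ge10$. Since $\ln\coth x\le1/(2\sinh^2x)$,

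$$
\ln\|\rho_V^{T_B}\|_1\le(5.48+0.605+2\times0.162+5\times0.034)\times10^{-3}+\frac1{384\times9}<6.87\times10^{-3}.
$$

**Lower bound.** By (4), $P(\bar f_\sigma)-P(f_\sigma)=2\sigma/\pi$. With $f=f_\sigma$ and $\bar h=-f_\sigma$, the form (14) equals $2[2\sigma\epsilon_s/\pi-n(\sigma)]$. This is negative for $\sigma=6/5$ and $\epsilon_s=9.4\times10^{-4}$.

It remains negative for a nearby $f\in C_c^\infty(-1,1)$. The real and imaginary parts of this $f$ define one mode on each worldline, and this pair has $\nu_1<1-2\epsilon_s$. Swapping the two modes into oscillators, as in [11], is a worldline protocol with $\mathcal N\ge(\nu_1^{-1}-1)/2>\epsilon_s$. ∎

A protocol in this class that yields $\mathcal N\sim10^{-4}$, the size quoted in [1] for current proposals, can thus be improved by a factor of about 35 at most. By contrast, the anisotropic modes of [11] reach a logarithmic negativity near $4\times10^{-2}$ for two nearby balls. Theorem 4 shows that their angular structure is necessary: no temporal or radial shaping can reproduce that value.

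## VII. Conclusions

With a vanishing signalling term, the optimal leading order negativity over all real temporal profiles is exactly $\kappa\lambda^2\|\chi\|^2/4\pi L$. It is approached at $\Omega L=\pi/2$ by a positive modulation of period $2L$, and it changes little when a small amount of signalling is allowed.

At spacelike separation we have two-sided bounds rather than exact values. The optimal $\eta$ lies between $5.4\times10^{-4}$ and $\kappa/4\pi$. The largest negativity of any worldline protocol, at any coupling, lies between $9.4\times10^{-4}$ and $3.5\times10^{-3}$. Closing these intervals remains open. The last bound already shows that two probes at rest can harvest sizeable entanglement from this field at spacelike separation only if their couplings break spherical symmetry.

## Appendix A: Construction of the function $g$

Set $L=1$. Let $\mathsf T$ be the Jacobi matrix with diagonal entries $\kappa+(n-1)\pi$, $n\ge1$, and off-diagonal entries $1/2$. The inequality $|v_nv_{n+1}|\le|v_n|^2/4+|v_{n+1}|^2$ shows that $\mathsf T\ge\kappa-1/4>0$. By the spectral theorem,

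$$
q(x):=\tfrac14\big[(x+\mathsf T)^{-1}\big]_{11}=\frac14\int\frac{d\varrho(z)}{x+z}\tag{A1}
$$

for a probability measure $\varrho$ on $[\kappa-1/4,\infty)$. So $q$ is bounded and decreasing on $[0,\infty)$. Taking a Schur complement gives

$$
4q(x)\,[\kappa+x-q(x+\pi)]=1 .\tag{A2}
$$

Put $q_n=q((n-\frac12)\pi)$. Comparison with (5) gives $q_1=\kappa/2$ and $0.0504<q_2<0.0505$.

### 1. The range $\Omega\ge\pi/2$

Take $\mu=0$ and $g(x)=q(x)\sin^2x$. Since $g(x+2\Omega)\le q(x+\pi)$, condition (7) follows from (A2).

Condition (8) is immediate if both arguments are at least $\pi/2$. Otherwise one argument is $\pi/2-\xi$ with $0<\xi\le\pi/2$, and the other is at least $\pi/2+\xi$. It suffices to show

$$
\cos^2\!\xi\;q(\pi/2-\xi)+q(\pi/2+\xi)\le2q(\pi/2).
$$

By (A1), we may check this for each function $1/(x+z)$. It then reads $\sin^2\xi\ge2v^2/(1+v)$, with $v=\xi/(\pi/2+z)\le2\xi/\pi$. The right side increases with $v$, so it is enough that

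$$
\frac{\sin(\pi v/2)}v\ge\sqrt{\frac2{1+v}}\qquad(0<v\le1).
$$

This holds at both endpoints. The left side is concave and the right side is convex, so it holds throughout.

### 2. The range $0\le\Omega\le0.7$

Take $\mu=0$ and $g(x)=\sin^2x/[4(x+0.1)]$. We have $g<0.178<\kappa-0.1$, using $\sin^2x\le0.725x$ for $x\le2$ and $\sin^2x\le1$ for $x\ge2$. This gives (7).

On $(0,\pi)$, the Laurent series of $\sin^{-2}x$ gives $\sin^2x\le x^2/(1+x^2/3)$. Also $x^2/3+0.1/x\ge3\cdot1200^{-1/3}>0.28$. Hence $g(x)\le x/5.12$ on this interval, and the left side of (8) is at most $1.4/5.12<\kappa$.

### 3. The range $0.7\le\Omega\le\pi/2$

Take $\mu=-\kappa$, so that $k^2<1.078$, and put $h=\pi-2\Omega$. Define $g$ as the increasing limit of the iteration of

$$
g(x)=\frac{k(x)^2}{4[\kappa+x-G(x)]},\qquad G(x):=g(x+2\Omega),\tag{A3}
$$

starting from zero. The bound $g\le0.18$ on $[1.4,\infty)$ is preserved, because $1.078/[4(1.678-0.18)]<0.18$. All denominators thus exceed $0.098$, and the limit satisfies (7). Equation (A3) then also gives $g\le0.1$ on $[2.7,\infty)$. It remains to prove (8).

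By (A3), $g(x)\le\kappa/2$ exactly when $G(x)\le\psi(x)$, where

$$
\psi(x)=\kappa+x-\frac{k(x)^2}{2\kappa}=\frac\kappa2+x+\sin x\cos x-\beta\sin^2x,\qquad\beta=\frac{1-\kappa^2}{2\kappa}>1.659 .
$$

Since $\psi'=2\cos x\,(\cos x-\beta\sin x)$, the interior local minima are at $\pi/2+n\pi$. By (A2), their values are $q_2+n\pi$. Also $\psi(0)=\kappa/2$. Thus $\psi\ge q_2$ on $[0,\infty)$, which is equivalent to

$$
k(\pi/2+z)^2=k(3\pi/2+z)^2\le1+2\kappa z\qquad(z\ge-\pi/2).\tag{A4}
$$

On the interval $I=\{\pi/2+\xi:|\xi|\le1/4\}$, Taylor bounds give

$$
\psi=q_2+\xi-\sin\xi\cos\xi+\beta\sin^2\xi\ \ge\ q_2+1.45\,\xi^2 .\tag{A5}
$$

This exceeds $\kappa/2$ at the ends of $I$, so $\psi\ge\kappa/2$ outside $I$.

**Case $h\ge0.1$.** We show that $g\le\kappa/2$ everywhere, which implies (8). To the right of $I$, we have $G\le0.1<\psi$.

For $x=\pi/2+\xi\in I$, let $y=x+2\Omega\ge2.72$. Then $G(x)\le k(y)^2/[4(y+0.178)]$. If $y\le\pi$, then $|k(y)|<0.7$ and $G<0.043<q_2$. If $y\ge\pi$, write $y=3\pi/2+z$ with $z\le\xi-0.1$. Using (A4), and bounding a concave function by its tangent at zero,

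$$
G\le\frac{1+2\kappa z}{4(4.89+z)}\le0.0512+\alpha_0z,\qquad0.017<\alpha_0<0.018 .
$$

Therefore $G\le0.0495+0.018|\xi|\le q_2+1.45\xi^2\le\psi$.

We now have $g\le\kappa/2$ on $[\pi/2-1/4,\infty)$. For $x$ to the left of $I$, the point $x+2\Omega\ge1.4$ lies in that range. So $G\le\kappa/2\le\psi$ there too.

**Case $0\le h\le0.1$.** Now $G\le0.1$ everywhere, so $g\le\kappa/2$ outside $I$. We claim that on $I$

$$
G(\pi/2+\xi)\le q_2+\alpha\xi\qquad\text{for a constant }0<\alpha<0.02 .\tag{A6}
$$

On the half-strip $\mathrm{Re}\,y\ge6.3$, $|\mathrm{Im}\,y|\le1$, we have $|k|^2\le(1+\kappa^2)\cosh^21<2.57$. The iterates of (A3) are analytic there and bounded by $0.1$, since $2.57/[4(6.578-0.1)]<0.1$. By Vitali's theorem, so is their limit. Cauchy's estimates give $|g'|\le0.1$ and $|g''|\le0.2$ on $[7.3,\infty)$.

Let $g_0$ be the function $g$ for $h=0$. It satisfies $g_0((n-\frac12)\pi)=q_n$. Subtracting the two versions of (A3), the quantity $\delta=\sup_{y\ge7.3}|g-g_0|$ obeys

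$$
\delta\le\frac{1.078}{4(7.4)^2}(\delta+0.1h),
$$

so $\delta\le0.001h$. With $\alpha_1=g_0'(5\pi/2)\in[-0.1,0.1]$, it follows that

$$
g(5\pi/2+\xi-2h)\le q_3+\alpha_1\xi+0.1\xi^2+0.201h .
$$

Insert this in (A3) at the point $3\pi/2+\xi-h$, and use (A2) and (A4). With $\alpha_2=4q_2(1-\alpha_1)\in[0.18,0.223]$, we get

$$
\frac{G(\pi/2+\xi)}{q_2}\le\frac{1+2\kappa\xi-2\kappa h}{1+\alpha_2\xi-0.021\xi^2-0.25h}\le\frac{1+2\kappa\xi}{1+\alpha_2\xi-0.021\xi^2}\le1+(2\kappa-\alpha_2)\xi .
$$

The second step holds because the fraction decreases with $h$ when $|\xi|\le1/4$. The third follows by cross-multiplying, since $\alpha_2(2\kappa-\alpha_2)>0.059>0.021\times1.1$. This proves (A6) with $\alpha=q_2(2\kappa-\alpha_2)$.

Equations (A3), (A4) and (A6) now give, on $I$,

$$
g(\pi/2+\xi)\le\frac\kappa2\,\frac{1+2\kappa\xi}{1+2\kappa(1-\alpha)\xi}\le\frac\kappa2+\kappa^2\alpha\xi .\tag{A7}
$$

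Condition (8) is clear unless one of its terms exceeds $\kappa/2$. By (A5) and (A6), that requires an argument $\pi/2+\xi$ with $0<\xi<0.014$. The other argument is then $\pi/2-\xi-h$, which also lies in $I$. By (A7), the sum is at most $\kappa-\kappa^2\alpha h\le\kappa$. ∎

## Appendix B: Spacelike propagators in closed form

### 1. Reduction of Proposition 2 to an integral

For $|t-t'|<L$,

$$
\frac1{L^2-(t-t')^2}=\frac1{2L}\int_{\mathbb R}e^{-|v|L+v(t-t')}dv .
$$

Define $(X_af)(v)=e^{-|v|a}\int f(t)e^{vt}dt$, as a map from the $Q_s$ completion into $L^2(\mathbb R)$. With $\check h(t)=h(-t)$, we have $Q_s(\check h)=Q_s(\bar h)$ and

$$
M(f,\bar h)=\frac{\langle X_b\check h,X_af\rangle}{8\pi^2L}.
$$

The form $Q_s$ is scale invariant, so the Hilbert-Schmidt norms satisfy $\|X_a\|_2^2=a\|X_1\|_2^2$. Since $\sqrt{ab}\le L/2$, we get $\|B_s\|_1\le\|X_1\|_2^2/16\pi^2$. Moreover,

$$
\frac{\|X_1f\|^2}{16\pi^2}=M_0(f):=\frac1{4\pi^2}\iint\frac{f(t)\overline{f(t')}}{4-(t+t')^2}\,dt\,dt' .
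$$

By (4), $Q_s(f)=\int w_s(r)|\tilde f(r)|^2dr$, where

$$
\frac1{2\pi w_s(r)}=\frac{2\cosh^2\pi s}{r}\,[\tanh\pi(r-s)+\tanh\pi s].
$$

In the variable $r$, the map $X_1$ is an integral operator. Integrating the square of its kernel gives

$$
\|B_s\|_1\le\int_{\mathbb R}\frac{M_0(e^{iru})}{2\pi w_s(r)}\,dr .\tag{B1}
$$

We show below that this integral equals $\tau(s)$.

### 2. Auxiliary integrals

Write $C=\cosh y$ and $S=\sinh y$. Let $Z$ be even, real on the real axis, analytic for $|\mathrm{Im}\,y|<\pi/2$ and exponentially decaying. Suppose it extends continuously to the boundary of the strip, apart from logarithmic singularities at $\pm i\pi/2$. Shifting the contour up and down and adding the results gives

$$
\cosh(\pi s)\int_0^\infty Z(y)\cos(2sy)\,dy=\int_0^\infty\mathrm{Re}\,Z(y+i\pi/2)\cos(2sy)\,dy .\tag{B2}
$$

We use the standard transforms

$$
\int_0^\infty\frac{\cos2sy}{C}dy=\frac\pi{2\cosh\pi s},\qquad
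\int_0^\infty\frac{\cos2sy}{C^3}dy=\frac{\pi(1+4s^2)}{4\cosh\pi s},\qquad
\int_0^\infty\frac{\sin2sy}{S}dy=\frac\pi2\tanh\pi s .
$$

Also, $(S/C^2)''=S/C^2-6S/C^4$. Two integrations by parts give

$$
(1+4s^2)R(s)=1-6\int_0^\infty\frac S{C^4}\cos(2sy)\,dy\ \le\ 3 .\tag{B3}
$$

To evaluate $M_0$ on $e^{iru}$ and on $f_\sigma$, split its kernel into $\frac14(2+t+t')^{-1}+\frac14(2-t-t')^{-1}$. The reflection $(t,t')\mapsto(-t',-t)$ shows that the two terms contribute equally. Substitute $e^{-u}=\rho e^{-y}$ and $e^{-u'}=\rho e^{y}$, and put $Y=1+2C\rho+\rho^2$. Then

$$
u-u'=2y,\qquad\frac{dt\,dt'}{2+t+t'}=\frac{2\rho\,d\rho\,dy}{Y(1+C\rho)},\qquad\sqrt{(1-t^2)(1-t'^2)}=\frac{4\rho}Y .
$$

The required radial integrals are

$$
\int_0^\infty\frac{\rho\,d\rho}{Y(1+C\rho)}=\frac{\ln C}{S^2},\qquad
\int_0^\infty\frac{\rho^2d\rho}{Y^2(1+C\rho)}=\frac{C\ln C}{S^4}-\frac y{2S^3}.\tag{B4}
$$

The first integrand has antiderivative $(2S^2)^{-1}\ln[(1+C\rho)^2/Y]$. The second integral follows from the first, using $S^2\rho^2=(1+C\rho)^2-Y$ and $\int_0^\infty Y^{-1}d\rho=2\int_0^\infty(1+C\rho)Y^{-2}d\rho=y/S$.

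### 3. The trace

By (B4), $M_0(e^{iru})=m(r)/4\pi^2$, where $m(r)=\int_{\mathbb R}e^{2iry}S^{-2}\ln C\,dy$ is even and rapidly decreasing. The right side of (B1) is therefore

$$
\frac{\cosh^2\pi s}{2\pi^2}\int_0^\infty\frac{m(r)}r\,[\tanh\pi(r-s)+\tanh\pi(r+s)]\,dr .
$$

The bracket equals $\frac4\pi\int_0^\infty S^{-1}\sin(2ry)\cos(2sy)\,dy$. Fourier inversion gives

$$
\frac1\pi\int_0^\infty\frac{m(r)}r\sin(2ry)\,dr=\int_0^y\frac{\ln\cosh z}{\sinh^2z}\,dz=y-\frac CS\ln C .
$$

The double integral converges absolutely, so the right side of (B1) becomes

$$
\frac{2\cosh^2\pi s}{\pi^2}\int_0^\infty Z(y)\cos(2sy)\,dy,\qquad Z=\frac yS-\frac{C\ln C}{S^2}.
$$

For $y>0$, $\mathrm{Re}\,Z(y+i\pi/2)=\frac\pi2(1/C-S/C^2)$. Equation (B2) turns the last expression into $\frac12+\pi^{-1}R(s)\cosh\pi s=\tau(s)$. This proves Proposition 2. ∎

### 4. The chirped profile

Because $f_\sigma(-t)=\overline{f_\sigma(t)}$, we have $M(f_\sigma)=M_0(f_\sigma)$. Hence

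$$
M(f_\sigma)=\frac2{\pi^2}\int_0^\infty Z(y)\cos(2\sigma y)\,dy,
$$

where $Z$ now denotes the second integral in (B4). For $y>0$, $\mathrm{Re}\,Z(y+i\pi/2)=\pi/(4C^3)-\pi S/(2C^4)$. Equations (B2) and (B3) give

$$
M(f_\sigma)=\frac{1+4\sigma^2}{8\cosh^2\pi\sigma}+\frac{(1+4\sigma^2)R(\sigma)-1}{6\pi\cosh\pi\sigma}.
$$

Next, $\tilde f_\sigma(r)=\sqrt{2\pi}\,\mathrm{sech}\,\pi(r-\sigma)$. By (4),

$$
P(f_\sigma)=\frac12\int_{\mathbb R} r(\coth\pi r-1)\,\mathrm{sech}^2\pi(r-\sigma)\,dr .
$$

We use the identity

$$
\frac{\coth\pi r-\tanh\pi\sigma}{\cosh^2\pi(r-\sigma)}=\frac{\coth\pi r-\tanh\pi(r-\sigma)}{\cosh^2\pi\sigma}
$$

and the integrals

$$
\int_{\mathbb R}r\,\mathrm{sech}^2\pi(r-\sigma)\,dr=\frac{2\sigma}\pi,\qquad
\int_{\mathbb R}r[\coth\pi r-\tanh\pi(r-\sigma)]\,dr=\frac16+\sigma^2+\frac1{12}.
$$

The three terms in the last result arise from adding and subtracting $\mathrm{sgn}\,r$ and $\mathrm{sgn}(r-\sigma)$ in the bracket. We obtain

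$$
P(f_\sigma)=\frac{1+4\sigma^2}{8\cosh^2\pi\sigma}-\frac\sigma\pi(1-\tanh\pi\sigma).
$$

Subtracting this from $M(f_\sigma)$ gives (10).

## Appendix C: Values of $R$ and $\tau$

Integrating (9) by parts and expanding $\mathrm{sech}\,y$ in exponentials gives

$$
R(s)=8s^2\sum_{n\ge0}(-1)^nt_n-1,\qquad t_n=\frac1{4s^2+(2n+1)^2}.
$$

For $s\le1.75$ and $x\ge17$, the first four derivatives of $1/(4s^2+x^2)$ alternate in sign. Euler's transformation therefore encloses the tail:

$$
\sum_{n\ge8}(-1)^nt_n=\frac{t_8}2+\frac{t_8-t_9}4+\vartheta\,(t_8-2t_9+t_{10}),\qquad\frac18\le\vartheta\le\frac14 .
$$

The eleven terms $t_0,\dots,t_{10}$ then give the following bounds.

| $s$ | interval containing $R(s)$ | $\cosh\pi s$ | upper bound on $\tau(s)$ |
|---|---|---|---|
| 0.94 | (0.1584, 0.1587) | 9.609 | 0.99 |
| 1.20 | (0.1673, 0.1677) | 21.70 | 1.66 |
| 1.29 | (0.1607, 0.1611) | 28.78 | 1.98 |
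| 1.50 | (0.1383, 0.1388) | 55.66 | 2.97 |
| 1.75 | (0.1096, 0.1103) | 122.1 | 4.80 |

At $\sigma=6/5$, the two terms of (10) exceed $4.05\times10^{-4}$ and $3.20\times10^{-4}$, respectively. Hence $n(6/5)>7.25\times10^{-4}$.

## References

[1] M. Morote-Balboa and T. R. Perche, *Optimization of entanglement harvesting with arbitrary temporal profiles: the limit of second order perturbation theory*, arXiv:2604.06303.

[2] A. Valentini, Phys. Lett. A **153**, 321 (1991).

[3] B. Reznik, A. Retzker and J. Silman, Phys. Rev. A **71**, 042104 (2005).

[4] A. Pozas-Kerstjens and E. Martín-Martínez, Phys. Rev. D **92**, 064042 (2015).

[5] H. Maeso-García, T. R. Perche and E. Martín-Martínez, Phys. Rev. D **106**, 045014 (2022).

[6] S. Salomaa, E. Keski-Vakkuri and S. Nadal-Gisbert, arXiv:2604.13869.

[7] P. Simidzija, R. H. Jonsson and E. Martín-Martínez, Phys. Rev. D **97**, 125002 (2018).

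[8] S. Hollands and K. Sanders, *Entanglement Measures and Their Properties in Quantum Field Theory* (Springer, 2018).

[9] M. Arias, M. Huerta, A. Rotaru and E. Tonni, arXiv:2601.04995.

[10] J. Pye, A. Hingane and R. H. Jonsson, arXiv:2605.23824 and arXiv:2606.30231.

[11] T. R. Perche and P. Ribes-Metidieri, *Local Vacuum Entanglement through Most Entangled Modes*, arXiv:2609.28621.

[12] E. Tjoa and E. Martín-Martínez, Phys. Rev. D **104**, 125005 (2021).

[13] P. D. Hislop and R. Longo, Commun. Math. Phys. **84**, 71 (1982); P. Martinetti and C. Rovelli, Class. Quantum Grav. **20**, 4919 (2003).

[14] D. Su and T. C. Ralph, Phys. Rev. D **93**, 044023 (2016).

[15] H. S. Wall, *Analytic Theory of Continued Fractions* (Van Nostrand, 1948).

[16] L. C. G. Govia, A. Lingenfelter and A. A. Clerk, arXiv:2110.06201; E. S. Vyatkin, A. V. Poshakinskiy and A. N. Poddubny, arXiv:2408.17365.

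[17] R. V. Kadison and J. R. Ringrose, *Fundamentals of the Theory of Operator Algebras*, Vol. I (Academic Press, 1983), Sec. 5.3.

[18] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[19] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. IV (Academic Press, 1978), Sec. XIII.3.
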